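\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\one}{\mathbf{1}}

\title{A short proof of the spectral saturation theorem\\ for complete graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $K_{r+1}$-saturated graph is an edge-maximal graph with no clique on
$r+1$ vertices. Chen and Zhang recently proved that, for $r\ge3$, the
join $K_{r-1}\vee(n-r+1)K_1$ is the only such graph of order $n$ with
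least spectral radius, confirming a conjecture of Kim, Kim, Kostochka,
and O. They deduced this from a two-walk inequality conjectured by O,
which they obtained from three classical results of Hajnal and
Sur\'anyi and a reduction to graphs without universal vertices. We
give a short, self-contained proof in which the choice of one minimal
clique replaces all three results and no reduction is needed. It gives
the spectral bound with its equality case, the two-walk inequality,
and the sharp improvements of both for graphs without universal
vertices. The only result used without proof is the Perron--Frobenius
theorem.
\end{abstract}

\section{Introduction}

Let $F$ be a graph. We say that $G$ is \emph{$F$-saturated} when $G$
has no subgraph isomorphic to $F$, but acquires one as soon as two
nonadjacent vertices are joined. Saturation problems ask how small
such a graph can be when its order $n$ is given. Here $F$ is complete,
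and size is measured by the largest adjacency eigenvalue $\rho(G)$.

The basic example, for $r\ge2$ and $n\ge r+1$, is
$S_{n,r}=K_{r-1}\vee(n-r+1)K_1$. Erd\H{o}s, Hajnal, and
Moon~\cite{EHM1964} showed that it has fewer edges than any other
$K_{r+1}$-saturated graph of order $n$. Kim, Kim, Kostochka, and
O~\cite{KKKO2020} predicted that it is extremal for the spectral
radius as well.

\begin{conjecture}\label{conj:spectral}
For $r\ge3$ and $n\ge r+1$, no $K_{r+1}$-saturated graph of order $n$
has spectral radius below $\rho(S_{n,r})$.
\end{conjecture}

The paper~\cite{KKKO2020} contains an asymptotic version, together
with the exact answer for $r=2$. The case $r=3$ is due to Kim,
Kostochka, O, Shi, and Wang~\cite{KKOSW2023}, and the cases $r=4,5$ to
Wang and Hou~\cite{WH2024}. An independent proof for $r=4$ was found
by Ai, Liu, O, and Zhang~\cite{ALOZ2025}.

By~\cite[Theorem~2.2]{KKOSW2023}, it is enough to prove the following
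estimate for the number of walks of length two from a vertex, which
appears as a problem of O~\cite{O2025}.

\begin{conjecture}\label{conj:local}
For $r\ge2$ and $n\ge r+1$, each vertex $v$ of a $K_{r+1}$-saturated
graph of order $n$ has
\[
\sum_{z\in N(v)}d(z)\ge(r-2)d(v)+(r-1)(n-r+1).
\]
\end{conjecture}

Both conjectures were settled by Chen and Zhang~\cite{CZ2026}. Our
purpose is to give a simpler proof of their results, which we now
state. A vertex is \emph{universal} if it is adjacent to all other
vertices, and $t(v)$ denotes the number of universal vertices
different from $v$.

\begin{theorem}[Chen and Zhang]\label{thm:spectral}
Suppose that $G$ is $K_{r+1}$-saturated of order $n\ge r+1$, where
$r\ge3$. Then
\[
\rho(G)\ge\frac{r-2+\sqrt{(r-2)^2+4(r-1)(n-r+1)}}{2},
\]
and equality holds exactly when $G\cong S_{n,r}$.
\end{theorem}

\begin{theorem}[Chen and Zhang]\label{thm:local}
Suppose that $G$ is $K_{r+1}$-saturated of order $n\ge r+1$, where
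$r\ge2$. For each vertex $v$, with $t=t(v)$,
\begin{equation}\label{eq:local}
\sum_{z\in N(v)}d(z)\ge(r-2)d(v)+(r-1)(n-r+1)+(r-1-t)(r-2-t).
\end{equation}
In particular, Conjecture~\ref{conj:local} is true. When no vertex is
universal, \eqref{eq:local} reads
\begin{equation}\label{eq:strong}
\sum_{z\in N(v)}d(z)\ge(r-2)d(v)+(r-1)(n-1),
\end{equation}
and this is an equality at every vertex of $\overline{C_{2r+1}}$.
\end{theorem}

\begin{corollary}[Chen and Zhang]\label{cor:strong}
If the graph $G$ in Theorem~\ref{thm:local} has no universal vertex,
then
\[
\rho(G)\ge\frac{r-2+\sqrt{(r-2)^2+4(r-1)(n-1)}}{2}.
\]
The graph $\overline{C_{2r+1}}$ meets this bound.
\end{corollary}

The single inequality \eqref{eq:local} is not stated in~\cite{CZ2026},
but it can be read off from the computations there.

The proof in~\cite{CZ2026} fixes, for each nonneighbor of $v$, an
$(r-1)$-clique of common neighbors, and bounds the number of these
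cliques through a given vertex. That bound is the heart of the matter.
It is derived in the complement of $G$ from three results: Hajnal's
intersection--union lemma~\cite{Hajnal1965}, Hajnal's degree bound for
$\alpha$-critical graphs~\cite{Hajnal1965}, and Sur\'anyi's
neighborhood inequality (see~\cite[Theorem~3.5]{Lovasz1994}). The last
two are quoted without proof, and they require $G$ to have no
universal vertex. Such vertices are therefore removed first and
accounted for in separate calculations.

We keep the double count of Chen and Zhang and the eigenvector
argument of~\cite{KKOSW2023}. What is new is the proof of the
multiplicity bound, Proposition~\ref{prop:multiplicity}. We take a
minimal clique satisfying one counting inequality and observe that all
its vertices must be universal. None of the three results above is
used. Since universal vertices are allowed throughout, one computation
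covers every vertex of every saturated graph, and the equality case
follows from the last term of \eqref{eq:local}.

The exchange in Lemma~\ref{lem:exchange} is an old idea: it is the
induction step of Hajnal's intersection--union lemma
(see also~\cite{LM2014}), here counted inside a prescribed vertex set.
Intersecting with maximum independent sets is likewise a standard
device for $\alpha$-critical graphs;
see~\cite[Chapter~8]{Lovasz2007}. A product of consecutive integers,
as in \eqref{eq:local}, also arises in the derivation of the
Erd\H{o}s--Hajnal--Moon theorem from Hajnal's degree bound by
Gy\'arf\'as and Lehel~\cite{GL2019}.

\section{Preliminaries}

Graphs are finite and simple. We write $V$ for the vertex set of $G$,
and $N(v)$, $N[v]$, and $d(v)$ for the open neighborhood, the closed
neighborhood, and the degree of $v$. The symbols $\vee$ and
$\overline G$ stand for join and complement. A \emph{clique} is a
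possibly empty set of pairwise adjacent vertices, and an
\emph{$r$-clique} is one of size $r$.

From now on $G$ is $K_{r+1}$-saturated, with $r\ge2$ and
$n=|V|\ge r+1$. For any two distinct nonadjacent vertices $a,b$,
saturation lets us fix an $(r-1)$-clique
\[
L(a,b)\subseteq N(a)\cap N(b).
\]
Thus $G$ is connected, and both $L(a,b)\cup\{a\}$ and
$L(a,b)\cup\{b\}$ are $r$-cliques. As $G$ is not complete, $r$-cliques
exist, and a universal vertex belongs to all of them. Hence every
vertex lies in an $r$-clique.

For a clique $B$ and a set $W\subseteq V$, put
\[
\Gamma(B)=\{u\in V: B\subseteq N[u]\},\qquad
\varphi_W(B)=|B|+|W\cap\Gamma(B)|.
\]

\begin{lemma}\label{lem:exchange}
If $B$ is a clique and $Q$ is an $r$-clique contained in
$W\cup\Gamma(B)$, then $\varphi_W(B\cap Q)\ge\varphi_W(B)$.
\end{lemma}

\begin{proof}
The disjoint sets $B\setminus Q$ and $Q\cap\Gamma(B)$ together form a
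clique, which has at most $r=|Q|$ vertices. Therefore
$|B\setminus Q|\le|Q\setminus\Gamma(B)|$. On passing from $B$ to
$B\cap Q$, the first term of $\varphi_W$ drops by $|B\setminus Q|$.
The second grows by at least $|Q\setminus\Gamma(B)|$, because
$\Gamma(B\cap Q)\supseteq\Gamma(B)\cup Q$ and
$Q\setminus\Gamma(B)\subseteq W$.
\end{proof}

\section{Proofs of the main results}

\begin{proposition}\label{prop:multiplicity}
Let $v\in V$ and $z\in N(v)$, and let
$F_z=\{y\in V\setminus N[v]: z\in L(v,y)\}$. Then
\[
d(z)-|F_z|\ge2r-3-t(v).
\]
\end{proposition}

\begin{proof}
Put $W=N[z]\setminus F_z$. Since $F_z\subseteq N(z)$, we have
$|W|=d(z)+1-|F_z|$. For $y\in F_z$, the $r$-clique $L(v,y)\cup\{v\}$
contains both $z$ and $v$, so it lies in $N[z]\cap N[v]\subseteq W$.
If $F_z$ is empty, any $r$-clique through $z$ lies in $W$. So $W$
contains an $r$-clique $Q_0$, and
$\varphi_W(Q_0\setminus\{v,z\})\ge(r-2)+r$.

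Choose an inclusion-minimal set $B\subseteq Q_0\setminus\{v,z\}$ with
$\varphi_W(B)\ge2r-2$. By Lemma~\ref{lem:exchange} and minimality,
\begin{equation}\label{eq:minimal}
\text{every $r$-clique contained in $W\cup\Gamma(B)$ contains $B$.}
\end{equation}
We apply this three times.
\begin{enumerate}
\item For $y\in F_z$, the clique $L(v,y)\cup\{v\}$ lies in $W$, so it
contains $B$. As $v\notin B$, we get $y\in\Gamma(B)$. Hence
$W\cup\Gamma(B)\supseteq N[z]$.
\item For $y\notin N[z]$, the clique $L(z,y)\cup\{z\}$ lies in $N[z]$,
so it contains $B$. As $z\notin B$, we get $y\in\Gamma(B)$. Hence
$W\cup\Gamma(B)=V$.
\item Now every $r$-clique of $G$ contains $B$. If some $b\in B$ had a
nonneighbor $y\ne b$, the clique $L(b,y)\cup\{y\}$ would omit $b$.
Hence all vertices of $B$ are universal.
\end{enumerate}
Since $v\notin B$, it follows that $|B|\le t(v)$, and so
\[
2r-2\le\varphi_W(B)\le t(v)+|W|=t(v)+d(z)+1-|F_z|.\qedhere
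\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Write $d=d(v)$. Each of the $n-1-d$ vertices outside $N[v]$ lies in
exactly $r-1$ of the sets $F_z$ with $z\in N(v)$. For the $t$
universal vertices $z\in N(v)$ we have
$d(z)-|F_z|\ge(n-1)-(n-1-d)=d$. For the other $d-t$ neighbors we use
Proposition~\ref{prop:multiplicity}. This gives
\begin{align*}
\sum_{z\in N(v)}d(z)
&=(r-1)(n-1-d)+\sum_{z\in N(v)}\bigl(d(z)-|F_z|\bigr)\\
&\ge(r-1)(n-1-d)+td+(d-t)(2r-3-t)\\
&=(r-2)d+(r-1)(n-r+1)+(r-1-t)(r-2-t),
\end{align*}
which is \eqref{eq:local}. The last term is a product of consecutive
integers and is therefore nonnegative. Setting $t=0$ gives
\eqref{eq:strong}.

The cycle $C_{2r+1}$ has independence number $r$, and deleting any
edge leaves a path with independence number $r+1$. So
$\overline{C_{2r+1}}$ is $K_{r+1}$-saturated. It is $(2r-2)$-regular,
has no universal vertex, and makes both sides of \eqref{eq:strong}
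equal to $(2r-2)^2$.
\end{proof}

To pass to eigenvalues, define
\[
g(v)=\sum_{z\in N(v)}d(z)-(r-2)d(v)-(r-1)(n-r+1).
\]
Let $A$ be the adjacency matrix of $G$, let $\one$ be the all-ones
vector, and write $\rho=\rho(G)$. Since $G$ is connected, the
Perron--Frobenius theorem provides a vector $q$ with positive entries
such that $Aq=\rho q$ and $q^{\mathsf T}\one=1$. The numbers $g(v)$
are the entries of $A^2\one-(r-2)A\one-(r-1)(n-r+1)\one$, and $A$ is
symmetric, so
\begin{equation}\label{eq:perron}
\rho^2-(r-2)\rho-(r-1)(n-r+1)=\sum_{v\in V}q_v\,g(v).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:spectral}]
Theorem~\ref{thm:local} gives $g\ge0$. The quadratic on the left of
\eqref{eq:perron} has one negative root, and its positive root is the
claimed bound. As $\rho>0$, the bound holds, with equality exactly
when $g$ vanishes identically.

Suppose that $g\equiv0$. By \eqref{eq:local}, every vertex $v$ has
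$t(v)\in\{r-2,r-1\}$. Since $r\ge3$, there is a universal vertex $u$,
and $t(u)\ge r-2$ then shows that there are at least $r-1$ universal
vertices. Fix $r-1$ of them. The remaining vertices span no edge,
because $G$ is $K_{r+1}$-free. Thus $G\cong S_{n,r}$.

Conversely, in $S_{n,r}$ the degrees of the neighbors of $v$ sum to
$(r-2)(n-1)+(n-r+1)(r-1)$ when $d(v)=n-1$, and to $(r-1)(n-1)$ when
$d(v)=r-1$. In both cases $g(v)=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:strong}]
Here $g\ge(r-1)(r-2)$, so \eqref{eq:perron} gives
$\rho^2-(r-2)\rho\ge(r-1)(n-1)$, which is the stated bound. For
$\overline{C_{2r+1}}$ we have $g\equiv(r-1)(r-2)$, and equality holds.
\end{proof}

\begin{remark}
The hypothesis $r\ge3$ in Theorem~\ref{thm:spectral} was used only to
find the universal vertex $u$. For $r=2$ the same proof gives
$\rho(G)\ge\sqrt{n-1}$. Equality then holds for stars and for Moore
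graphs of diameter two~\cite{KKKO2020}.
\end{remark}

\begin{remark}
Hajnal's degree bound, an input in~\cite{CZ2026}, is a consequence of
the argument above. If $G$ has no universal vertex, apply
Proposition~\ref{prop:multiplicity} to the $K_{r+2}$-saturated graph
$K_1\vee G$, with $v$ the added vertex. Then $t(v)=0$ and every $F_z$
is empty, so each vertex of $G$ has degree at least $2r-2$ in $G$.
\end{remark}

\end{document}
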